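\documentclass[amsmath,amssymb]{revtex4}
\begin{document}
\title{Gravitational back-reaction and the preservation of information in the s-wave scattering of chiral fermions off a dilaton black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chiral fermion with Faddeevian anomaly, subject to a chiral constraint, is known to be totally reflected from the throat of an extremal dilaton black hole when the metric and the dilaton are held fixed. We let both respond to the fermion and study the nonlinear field equations of the bosonized theory without further approximation. We prove that a wave obeying an explicit bound in each unit of time forms no horizon and returns all its energy and charge, however large its total energy is. The outgoing radiation then determines the incoming wave uniquely. We also prove that the barrier fails above a universal luminosity, and at arbitrarily small energy if the frequency is high enough. For neutral pulses of fixed shape and frequency $\omega$ the two criteria match. They fix the energy needed for collapse as $e_0^2\lambda/[\omega(\omega+\lambda)]$ up to constant factors, where $e_0$ is the gauge coupling and $\lambda$ is the dilaton gradient.
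\end{abstract}
\maketitle

A massless charged fermion in the lowest partial wave meets no classical barrier on its way into a magnetically charged black hole. Its scattering is therefore a simple testing ground for the question of information loss \cite{HAW}. Alford and Strominger \cite{AS} found that in the throat of an extremal dilaton black hole the anomaly supplies a barrier: the bosonized Dirac fermion acquires a mass that grows without limit down the throat. The $S$-matrix of this linear theory was studied in \cite{PST}, and its dependence on the regularization in \cite{GM}. For a chiral fermion, Rahaman \cite{RAH} combined Mitra's regularization \cite{PM}, whose anomaly is of Faddeev's type \cite{FAD}, with Harada's chiral constraint \cite{KH}. He found that only a massive boson survives. He concluded that every wave is reflected and information is preserved, in contrast with the Jackiw--Rajaraman regularization \cite{JR}.

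These calculations freeze the metric and the dilaton, so that no horizon can form. When the geometry is dynamical, every pulse of massless matter makes a black hole, however weak it is \cite{CGHS}. One must therefore ask whether the barrier acts before gravity does. It was estimated in \cite{AS} that it does so at low energy. Thresholds for collapse are known when a reflecting wall is inserted by hand \cite{CV,PBP,FLZ}. The work closest to ours is that of Frolov, Kristj\'ansson and Thorlacius \cite{FKT}. They coupled the bosonized Schwinger model to dilaton gravity, obtained equations equivalent to those used below, and observed critical behaviour at the threshold of collapse numerically. We know of no proof that a nonzero wave is totally reflected in this nonlinear system, and of no analytic criterion for collapse.

Here we supply both, and we prove that the reflected radiation determines the incoming wave. This extends the conclusion of \cite{RAH} to the self-gravitating theory and locates the limit of its validity. We treat the bosonized action classically, as in \cite{FKT}. The gauge anomaly is thus included, but Hawking radiation is not. Our use of a monotone mass function follows Christodoulou \cite{CHR}, and the weighted estimates are in the spirit of \cite{DR}.

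Section \ref{model} describes the model, and Sec.~\ref{setup} sets up the scattering problem. Section \ref{collapse} shows when the barrier fails. Section \ref{reflect} proves total reflection under a bound on the incoming wave, and Sec.~\ref{recover} recovers that wave from the outgoing radiation. Section \ref{disc} contains a discussion.

\section{A short account of the model with a dynamical metric and dilaton}\label{model}

Let the metric be $e^{2\rho}(-dt^2+dx^2)$ and put $w=e^{2\Phi+2\rho}$, where $\Phi$ is the dilaton. After the chiral constraint is imposed, the matter Lagrangian of \cite{RAH} is
\begin{equation}
\phi_t\phi_x-\phi_x^2+2e_0(A_0-A_1)\phi_x-2e_0^2A_1^2+\frac{1}{2w}F_{01}^2 .
\end{equation}
Write the last term as $\pi F_{01}-\frac12w\pi^2$. Then $A_0$ imposes $(\pi+2e_0\phi)_x=0$. A function of $t$ can be absorbed in $\phi$, so $\pi=-2e_0\phi$, and $\phi$ measures the enclosed electric charge. The field $A_1$ is now auxiliary, with $2e_0A_1=\phi_t-\phi_x$. Eliminating it leaves $\frac12(\phi_t^2-\phi_x^2)-2e_0^2w\phi^2$ for any $w(t,x)$. This is the Schwinger boson, as was noted for constant $w$ in \cite{RAH2}. We define the gravitating model by adding the covariant form of this Lagrangian to the gravitational action of the throat:
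\begin{equation}
S=\int d^2x\sqrt{-g}\Big\{e^{-2\Phi}\big[R+4(\nabla\Phi)^2+4\lambda^2\big]-\tfrac12(\nabla\phi)^2-2e_0^2e^{2\Phi}\phi^2\Big\}.\label{action}
\end{equation}

We use null coordinates $u,v$, the constant $\sigma=e_0^2/\lambda^2$, and the variables
\begin{equation}
z=\sigma e^{2\Phi},\qquad \phi=\sqrt{2\sigma}\,b,\qquad ds^2=-\frac{W}{\lambda^2z}\,du\,dv,\qquad \ell=\log W .
\end{equation}
In terms of $X=1/z$ and $\Omega^2=W/z^2$, the field equations are
\begin{equation}
X_{uv}=-\Omega^2\Big(1-\frac{b^2}{X^2}\Big),\qquad(\log\Omega^2)_{uv}=-\frac{2\Omega^2b^2}{X^3},\qquad b_{uv}=-\frac{\Omega^2b}{X^2},
\end{equation}
together with $(X_u/\Omega^2)_u=-b_u^2/\Omega^2$ and its counterpart in $v$. Up to normalization, these are Eqs.~(36)--(39) of \cite{FKT} for a massless fermion.

Define the mass function $m$ by $(\nabla\Phi)^2=\lambda^2(1-mz)$, and put $K=2m-4zb^2$. The equations become
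\begin{equation}
b_{uv}=-Wb,\qquad z_{uv}=-W(1-2mz+z^2b^2),\qquad \ell_{uv}=WK,\qquad m_v=-z_vb^2+\frac{z_u}{W}b_v^2,\label{evol}
\end{equation}
together with the vanishing of
\begin{align}
C_1&=(z_v/W)_v-z^2b_v^2/W, & C_2&=(z_u/W)_u-z^2b_u^2/W,\nonumber\\
C_3&=m_u+z_ub^2-z_vb_u^2/W, & C_4&=z_uz_v/W+z(1-mz).\label{constr}
\end{align}
This form is regular at $z=0$, which is the position of the distant observer. The linear dilaton vacuum is $b=m=0$, $W=e^{-v}$, $z=ue^{-v}$, with $v=\lambda(t+x)$ and $u=e^{\lambda(t-x)}$. The first equation of (\ref{evol}) on this background is the model of \cite{RAH}.

\section{Study of the scattering problem with back-reaction}\label{setup}

An \emph{incoming wave} is a smooth function $f(v)$ that vanishes for $v\le v_0$ and is constant for $v\ge v_1$. It carries net charge if that constant is nonzero. We solve (\ref{evol}) in the quadrant $u\ge0$, $v\ge v_0$, with the vacuum values on $v=v_0$ and
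\begin{equation}
b=f,\qquad z=0,\qquad W=e^{-v}\qquad\text{on } u=0 .
\end{equation}
It follows that $z_u=e^{-v}$ and $m_v=f_v^2$ on $u=0$. The total mass is $M=\int f_v^2\,dv$. In physical units the energy is $2e_0^2M/\lambda$, the power is $2e_0^2f_v^2$, and a unit of $v$ is a time $1/\lambda$.

Equations (\ref{evol}) are a semilinear system of transport equations along the null directions for $b,z,\ell$, their first derivatives, and $m$. We use the standard local theory of such systems, which follows from Picard iteration (compare \cite{DAF}). There is a unique maximal smooth solution. Its domain $\mathcal Q$ is relatively open in the quadrant and contains the past rectangle of each of its points. A point belongs to $\mathcal Q$ if the rest of its past rectangle does and the variables just listed are bounded there.

The constraints hold throughout $\mathcal Q$. Indeed, $C_1$ vanishes on $u=0$, the other three vanish on $v=v_0$, and (\ref{evol}) gives
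\begin{equation}
(WC_1)_u=0,\qquad (WC_2)_v=2WzC_3,\qquad (C_3)_v=b_v^2C_2-b_u^2C_1,\qquad (C_4)_v=z_uC_1 .
\end{equation}

Put
\begin{equation}
p=\frac1a=\frac{z_u}{W},\qquad G=-z_v,\qquad\psi=b_v,\qquad\gamma=-\ell_v .
\end{equation}
Since $C_2=0$, we have $p\ge1$. So $z$ is a coordinate on each slice of constant $v$, and $W\,du=a\,dz$ there. A subscript $z$ denotes the derivative along the slice, while a subscript $v$ is always taken at fixed $u$. The equations give
\begin{align}
\log p&=\int_0^zz^2b_z^2\,dz, & m_z&=-b^2-z(1-mz)b_z^2, & \psi_z&=-ab,\nonumber\\
\gamma&=1-\int_0^zaK\,dz, & m_v&=p\psi^2+Gb^2, & G&=az(1-mz).\label{slice}
\end{align}

A point with $u>0$ is \emph{trapped} if $z_v\ge0$, that is, if $mz\ge1$. In a past rectangle without trapped points, (\ref{slice}) shows that
\begin{equation}
m_u\le0\le m_v,\qquad 0\le m\le M,\qquad 0\le G\le z,\qquad z\ge ue^{-v}.\label{mono}
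\end{equation}

\emph{The solution cannot break down before a trapped point appears.} To see this, suppose that the past rectangle of a point, with the point removed, lies in $\mathcal Q$ and has no trapped points. By (\ref{mono}), $m$, $z$ and $z_v$ are bounded there. Moreover,
\begin{equation}
(\log z_u)_v=-a(1-2mz+z^2b^2)\le1,
\end{equation}
so $z_u$ and $W=az_u$ are bounded. The linear Volterra equation equivalent to $b_{uv}=-Wb$ then bounds $b$, $b_u$ and $b_v$. Thus $WK$ is bounded, and so are $\ell$, $\ell_u$ and $\ell_v$. The point therefore belongs to $\mathcal Q$.

\emph{A trapped point signals a black hole.} Let $(u_*,v_*)$ be the first trapped point on its slice, and let $z_*$ be the value of $z$ there. Since $z_v/W$ is nondecreasing in $v$ and $z_u>0$, we have $z\ge z_*$ throughout the future of this point. No signal from it reaches the observer. An outgoing ray that does reach $z=0$ has $u<u_*$ and contains no trapped point. Its final mass is at least $m(u,v_*)\ge m(u_*,v_*)=1/z_*$. At least this much mass is never returned.

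\section{Failure of the barrier for bright or rapidly varying waves}\label{collapse}

On the frozen background every wave is reflected. With back-reaction this is no longer true.

\medskip\noindent{\bf Result 1.} \emph{A trapped point forms if either of the following conditions holds.}

(i) \emph{$\int_{v_2}^{v_2+1}f_v^2\,dv\ge32$ for some $v_2$.}

(ii) \emph{$v_0=0$ and $\big(\int_0^1f_v^2\,dv\big)^2\ge80\int_0^2f^2\,dv>0$.}
\medskip

Suppose that no trapped point forms. By Sec.~\ref{setup}, the solution then exists in the whole quadrant, $z$ takes all positive values on every slice, and $0\le mz<1$. We derive a contradiction in each case.

For (i), fix a slice and put $B(z)=\int_0^z|b|\,dz$ for $z\le1$. By (\ref{slice}), $\int_{z/2}^zb^2\,dz\le m(z/2)\le2/z$. Hence there is $y\in[z/2,z]$ with $y|b(y)|\le2$, and the Cauchy--Schwarz inequality gives $B(z)-B(y)\le1$. Integration by parts gives
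\begin{equation}
B(y)\le y|b(y)|+\int_0^yz|b_z|\,dz\le2+\sqrt{\log p(y)} .
\end{equation}
Thus $B\le3+\sqrt{\log p}$, so $a\le\exp[-(B-3)^2]$ wherever $B\ge3$. It follows that
\begin{equation}
|\psi-f_v|\le\int a\,dB\le3+\frac{\sqrt\pi}{2}<3.9\qquad(z\le1),
\end{equation}
whatever the earlier history of the wave.

Now follow the outgoing ray that has $z=1$ at $v=v_2$. Since $0\le G\le z$, it stays in $e^{-1}\le z\le1$ until $v_2+1$, and so $m<e$ on it. Since $m_v\ge\psi^2$, we get $\int_{v_2}^{v_2+1}\psi^2\,dv<e$. Therefore
\begin{equation}
\int_{v_2}^{v_2+1}f_v^2\,dv<(\sqrt e+3.9)^2<32,
\end{equation}
which contradicts (i).

For (ii), note that $a_u=-az^2b_u^2/z_u$. With (\ref{evol}), this gives the identity
\begin{equation}
\partial_v(z_ub_z^2)+\partial_u(ab^2)=a(1-2mz)\,z_ub_z^2\le z_ub_z^2 .\label{low}
\end{equation}
Integrating in $u$ and applying Gronwall's inequality in $v$, we obtain
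\begin{equation}
\int_0^\infty b_z^2\,dz\le \Sigma(v):=\int_0^ve^{v-v'}f(v')^2\,dv' .
\end{equation}
Put $M_1=\int_0^1f_v^2\,dv$ and $\zeta=2/M_1$. Multiply (\ref{low}) by $\zeta-z$ and integrate over $z\le\zeta$. Since $G\le z$,
\begin{equation}
\frac{d}{dv}\int_0^\zeta(\zeta-z)b_z^2\,dz+\int_0^\zeta ab^2\,dz\le\zeta(f^2+\Sigma)=\zeta\frac{d\Sigma}{dv}.
\end{equation}
Integration over $1\le v\le2$ shows that some slice in this range has $\int_0^\zeta ab^2\,dz\le\zeta\Sigma(2)$.

By hypothesis, $y:=\zeta^2\Sigma(2)\le4e^2/80<0.37$. On the chosen slice, $\log p\le y$ for $z\le\zeta$, and $m\ge M_1$ at $z=0$. The equation for $m_z$ therefore gives
\begin{equation}
\zeta\,m(\zeta)\ge2-ye^y-y>1 .
\end{equation}
This is a trapped point, and Result 1 is proved.

\section{A bound on the incoming wave that restores total reflection}\label{reflect}

Result 1 shows that both the luminosity and the frequency must be limited. We measure them together by
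\begin{equation}
L[f]=\sup_v\int_v^{v+1}\big(f_v^2+f_{vv}^2\big)\,dv' .
\end{equation}
A bound on $L$ places no restriction on the duration of the wave, its total mass or its total charge.

\medskip\noindent{\bf Result 2.} \emph{Let $L[f]\le1/400$. Then the solution exists in the whole quadrant and satisfies $mz\le1/20$. Every outgoing ray reaches the observer, whose retarded time $\tau$ runs over the whole real line. The outgoing wave $g(\tau)=\lim_{v\to\infty}b$ exists and carries all the incoming energy and charge:}
\begin{equation}
\int g_\tau^2\,d\tau=\int f_v^2\,dv,\qquad g(-\infty)=f(\infty),\qquad g(\infty)=0 .\label{return}
\end{equation}

The proof rests on four exact identities. Put $\chi=\psi_v+\gamma\psi$. From (\ref{evol}),
\begin{equation}
\chi_u=-W(1+K)\psi,\qquad K_v=2p\psi^2+6Gb^2-8zb\psi ,\label{Kv}
\end{equation}
and hence
\begin{equation}
\partial_u\chi^2+\partial_v\big[W(1+K)\psi^2\big]=W\psi^2\big[K_v-3\gamma(1+K)\big].\label{pre}
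\end{equation}
The two terms of $K_v$ that contain $\psi$ form a total derivative, because $W\psi^2(2p\psi^2-8zb\psi)=\partial_u(2z\psi^4)$. This gives the second identity below. The others follow directly from (\ref{evol}) and (\ref{slice}).
\begin{align}
\partial_u\psi^2+\partial_v(Wb^2)&=-\gamma Wb^2,\label{id0}\\
\partial_u(\chi^2-2z\psi^4)+\partial_v\big[W(1+K)\psi^2\big]&=-3W\psi^2\big[\gamma(1+K)-2Gb^2\big],\label{id1}\\
\partial_u(z\psi^2)+\partial_v(zWb^2)&=z_u\psi^2-(G+\gamma z)Wb^2,\label{id2}\\
\partial_u(Gm)+\partial_v(z_um)&=z_u\big[p\psi^2-Gz(1-mz)b_z^2\big].\label{id3}
\end{align}

Fix $u_1>0$ and put $Z(v)=z(u_1,v)$. With all integrals taken over $0\le z\le Z$, define
\begin{equation}
E_0=\int ab^2dz,\qquad E_1=\int a(1+K)\psi^2dz,\qquad E_2=\int azb^2dz,\qquad I=\int m\,dz .
\end{equation}
Integration by parts gives
\begin{equation}
I=Zm(Z)+\int\big[zb^2+z^2(1-mz)b_z^2\big]dz .\label{I}
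\end{equation}

We use a continuity argument. Assume that for $u\le u_1$, up to some value of $v$, the solution exists, has no trapped points, and satisfies
\begin{equation}
I\le\tfrac1{20},\qquad zb^2\le\tfrac1{20},\qquad\psi^2\le\tfrac1{20}.\label{boot}
\end{equation}
Since $m$ is nonnegative and nonincreasing in $z$, we have $mz\le I$. Equations (\ref{slice}) and (\ref{I}) then give $\log p\le I/0.95$ and
\begin{equation}
p\le1.055,\qquad G\ge0.9z,\qquad\gamma\ge1-2I\ge0.9,\qquad1+K\ge0.8,\qquad2Gb^2\le\tfrac18(1+K).
\end{equation}
Integrate (\ref{id0})--(\ref{id3}) over $0\le u\le u_1$, using (\ref{I}) in the last one. With a dot denoting $d/dv$, we find
\begin{align}
\dot E_0&\le f_v^2-0.9E_0,\nonumber\\
\dot E_1&\le(f_v+f_{vv})^2+0.1\,Z\psi^2|_{u_1}-2.3E_1,\nonumber\\
\dot E_2&\le1.32E_1-Z\psi^2|_{u_1}-1.8E_2,\nonumber\\
\dot I&\le1.4E_1+0.95E_2-0.9I .
\end{align}
The sum $H=E_0+2E_1+E_2+I$ therefore obeys
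\begin{equation}
\dot H\le5(f_v^2+f_{vv}^2)-0.8H .\label{H}
\end{equation}
Since $H(v_0)=0$, summing over unit intervals of $v$ gives
\begin{equation}
H\le\frac{5L}{1-e^{-0.8}}<0.023 .
\end{equation}

We also have $f_v^2\le2L$, by the fundamental theorem of calculus on a unit interval. Consequently
\begin{align}
zb^2&\le\int(b^2+2z|bb_z|)\,dz\le2\int b^2dz+\int z^2b_z^2\,dz\le2.11H<0.049,\nonumber\\
\psi^2&\le f_v^2+2\int a|b\psi|\,dz\le f_v^2+H<0.028 .\label{close}
\end{align}
All three inequalities in (\ref{boot}) have been strictly improved, and $mz\le1/20$ keeps trapped points away. By Sec.~\ref{setup}, the solution continues and (\ref{boot}) holds for all $v$. Since $u_1$ was arbitrary, the solution is global.

It remains to study late times. From now on $C$ denotes constants that may depend on $f$ but not on the point or on $u_1$. The symbol $\asymp$ means that a ratio lies between two such positive constants. For $v\ge v_1$, Eqs.~(\ref{H}), (\ref{close}) and (\ref{slice}) give
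\begin{equation}
\psi^2,\quad zb^2,\quad mz,\quad\log p,\quad|\gamma-1|\ \le\ \theta(v):=Ce^{-4v/5}.\label{theta}
\end{equation}
Since $\ell_v=-\gamma$, the function $We^v$ converges uniformly to a continuous limit $\mathcal W(u)\asymp1$, with $\mathcal W(0)=1$. Hence
\begin{equation}
W\asymp z_u\asymp e^{-v},\qquad z\asymp ue^{-v},\qquad ze^v\to U(u):=\int_0^u\mathcal W\,du .
\end{equation}
Every outgoing ray thus reaches $z=0$. The metric there is $-\lambda^{-2}d\tau\,dv$ with $\tau=\log U$, and $\tau$ covers the real line.

Both $b_v$ and $b_{uv}=-Wb$ decay exponentially, uniformly in $u$. So $b\to g$ and $b_u\to g_u$ uniformly. The final mass $m_\infty=\lim_{v\to\infty}m$ equals $M$ at $u=0$, and the limit of $C_3=0$ is $dm_\infty/d\tau=-g_\tau^2$. For any $v\ge v_1$, Eqs.~(\ref{slice}) and (\ref{theta}) give
\begin{equation}
m_\infty(u)\le\frac{\theta(v)}{z(u,v)}+C\int_v^\infty\theta\,dv',\qquad
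|g(u)|\le\sqrt{\frac{\theta(v)}{z(u,v)}}+\int_v^\infty\sqrt\theta\,dv' .
\end{equation}
Let $u\to\infty$ and then $v\to\infty$. Both $m_\infty$ and $g$ tend to zero. This proves (\ref{return}) and completes the proof of Result 2.

Results 1 and 2 match at every frequency. Take a nonzero smooth profile $h$ supported in $(0,1)$, and let $f(v)=A\,h(\nu v)$. The frequency of this pulse is $\omega=\lambda\nu$, and $M=A^2\nu\|h'\|^2$, where the norm is that of $L^2$.

For all $\nu>0$ we have $L\le c_hM(\nu+\nu^2)$, where $c_h$ depends only on $h$. For $\nu\ge1$, condition (ii) holds when $M\nu^2\ge80\|h\|^2/\|h'\|^2$. For $\nu\le1$, the pulse is covered by at most $2/\nu$ unit intervals, so condition (i) holds when $M\nu\ge64$. There are thus positive constants $c_1,c_2$, depending only on $h$, such that the physical energy $E$ decides the outcome as follows:
\begin{equation}
E\le c_1\frac{e_0^2\lambda}{\omega(\omega+\lambda)}\ \Longrightarrow\ \text{total reflection},\qquad
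E\ge c_2\frac{e_0^2\lambda}{\omega(\omega+\lambda)}\ \Longrightarrow\ \text{black hole}.\label{thr}
\end{equation}
In particular, neither term in $L$ can be omitted from Result 2.

\section{Recovery of the incoming wave from the outgoing radiation}\label{recover}

In a nonlinear theory, the return of all the energy does not by itself show that information is preserved. Two different waves might still produce the same radiation. We now exclude this.

\medskip\noindent{\bf Result 3.} \emph{If two incoming waves with $L\le1/400$ produce the same $g(\tau)$, they are equal.}
\medskip

The proof has three steps. The first two establish decay down the throat, and the third evolves the difference of two solutions backwards from the observer.

\emph{Sharp rates at late times.} For $v\ge v_1$, inserting (\ref{theta}) in (\ref{id0})--(\ref{id3}) gives
\begin{align}
\dot E_0&\le-(1-C\theta)E_0, & \dot E_1&\le-(3-C\theta)E_1+2Z\psi^4|_{u_1},\nonumber\\
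\dot E_2&\le-(2-C\theta)E_2+CE_1, & \dot I&\le-(1-C\theta)I+C(E_1+E_2).
\end{align}
On a bounded interval of $v$, we have $\iint\psi^2\,du\,dv<\infty$ and $Z\le Cu_1$. The time integral of the boundary term therefore tends to zero along a sequence $u_1\to\infty$. Since $\theta$ is integrable, we obtain in turn $E_1\le Ce^{-3v}$, $E_2\le Ce^{-2v}$ and $E_0+I\le Ce^{-v}$, uniformly in $u_1$.

Change to the coordinate $V=-e^{-v}$, which ranges over a bounded interval ending at $V=0$. Equations (\ref{evol}) and (\ref{constr}) keep their form if $W$ is replaced by $We^v$. In the rest of this section, $W$, $\ell$, $p$ and $\chi$ refer to the new coordinate. A prime means $\partial_V$, and $\|\cdot\|$ is the norm of $L^2(du)$. The rates just found, together with (\ref{I}) and $\ell'=\int_0^uWK\,du$, give
\begin{gather}
W\asymp1,\qquad p\asymp|V|,\qquad z\asymp u|V|,\qquad|z'|\le Cu,\qquad|b|+|K|+|\ell'|\le C,\nonumber\\
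\|b\|+\|u^{1/2}b\|+\|b'\|+\|ub_u\|+\int|K|\,du\le C.\label{level1}
\end{gather}

\emph{One more power of $u$.} We claim that
\begin{equation}
\|ub\|\le C.\label{level2}
\end{equation}
Differentiate each quantity on the left below with respect to $u$, use $b'_u=-Wb$, and integrate with the help of (\ref{level1}). This gives
\begin{equation}
ub^2+b'^2+u^{1/2}b'^2+u|bb'|\le C.
\end{equation}
Consequently $K'=2pb'^2-6z'b^2-8zbb'$ is bounded. Differentiate $K'$ once more, using
\begin{equation}
p'=-(1-2mz+z^2b^2)-\ell'p,\qquad z''=\ell'z'+z^2b'^2 .
\end{equation}
We find $|K''|\le C[1+ub'^2+(1+u|b|)|b''|]$. Since $\chi=b''-\ell'b'$, it follows that
\begin{equation}
|b'K''|\le C\big[(1+u^{1/2})|b'|+|\chi|\big].\label{K2}
\end{equation}

Put $\xi=\chi'-2\ell'\chi$. Differentiating the first equation of (\ref{Kv}) gives $\xi_u=-W[(1+3K)\chi+K'b']$. Hence
\begin{align}
&\partial_u\xi^2+\partial_V\big\{W[(1+3K)\chi^2+2K'b'\chi]\big\}\nonumber\\
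&\qquad=[W(1+3K)]'\chi^2+2(WK'b')'\chi+4\ell'W[(1+3K)\chi+K'b']\chi .
\end{align}
By (\ref{K2}), the right side is at most $C[\chi^2+(1+u)b'^2]$. Multiplying (\ref{pre}) by $u$ and (\ref{id0}) by $u^2$ gives
\begin{align}
\partial_u(u\chi^2)+\partial_V\big[uW(1+K)b'^2\big]&=\chi^2+uWb'^2\big[K'+3\ell'(1+K)\big],\nonumber\\
\partial_u(u^2b'^2)+\partial_V(u^2Wb^2)&=2ub'^2+u^2W\ell'b^2 .
\end{align}
Add these three identities and integrate over $0\le u\le u_1$. The fluxes through $u_1$ are nonnegative. The flux through $u=0$ is $(f''')^2$, which is bounded. By (\ref{boot}), $1+3K\ge0.4$, and the cross term $2K'b'\chi$ is controlled by $\|b'\|\le C$. Gronwall's inequality now bounds $\int_0^{u_1}(\chi^2+ub'^2+u^2b^2)\,du$ uniformly in $u_1$ and $V$. This proves (\ref{level2}).

\emph{Backward uniqueness.} For each of the two solutions, replace $u$ by $U=e^\tau$. Replace $V$ by
\begin{equation}
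-\int_V^0\frac{W(\infty,V')}{W(\infty,0)}\,dV',
\end{equation}
which we again call $V$. The limit $W(\infty,V)$ exists because $\iint|K|\,du\,dV<\infty$. Both Jacobians are bounded above and below, so (\ref{level1}) and (\ref{level2}) still hold. In the new coordinates $W=1$ at $V=0$ and at $U=\infty$, and therefore
\begin{equation}
\ell(U,V)=\int_U^\infty\!\!\int_V^0WK\,dV'dU' .\label{ell}
\end{equation}
Each solution is the vacuum at early times. We may thus regard both as defined on one strip of finite width in $V$ that contains both waves.

Let $\delta$ denote the difference of the two solutions, and put
\begin{equation}
d(V)=\|U\delta b_U\|,\qquad\kappa(V)=\sup_{U\ge0,\ V\le V'\le0}|\delta\ell(U,V')| .
\end{equation}
Both functions are bounded, and Hardy's inequality gives $\|\delta b\|\le2d$. From $\delta b_{UV}=-W_1\delta b-\delta W\,b_2$ we obtain
\begin{equation}
\partial_V\frac{U^2(\delta b_U)^2}{W_1}+\partial_U\big[U^2(\delta b)^2\big]=2U(\delta b)^2-\ell_1'\frac{U^2(\delta b_U)^2}{W_1}-2U^2\frac{\delta W}{W_1}b_2\,\delta b_U .
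\end{equation}
Integrate this backwards from $V=0$, where $\delta b=0$ by hypothesis. The first term on the right has the favourable sign. By (\ref{level2}), the flux at large $U$ tends to zero along a sequence, and the integral of the last term is bounded by $C\kappa d$. Hence
\begin{equation}
d(V)^2\le C\int_V^0(d^2+\kappa^2)\,dV' .\label{d}
\end{equation}

To estimate $\kappa$, put $\hat z=z/|V|\asymp U$ and $\hat p=p/|V|\asymp1$. On each slice the constraints read
\begin{equation}
\hat z_U=W\hat p,\qquad\hat p_U=\frac{|V|\hat z^2b_U^2}{W},\qquad m_U=-|V|W\hat p\,b^2-\frac{\hat z(1-|V|m\hat z)}{W\hat p}\,b_U^2 .\label{ode}
\end{equation}
At $U=0$ we have $\hat z=0$ and $z_U=\int_V^0W(0,V')\,dV'$, so $|\delta\hat p|\le C\kappa$ there. Since $U^2b_U^2$ is integrable, Gronwall's inequality in $U$, applied to the first two equations, gives
\begin{equation}
|\delta\hat p|+|\delta\hat z|/U\le C(\kappa+d).
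\end{equation}
The third equation then gives $\delta m_U=(\log\hat p_1)_U\,\delta m+J$. Write $|b|$ for $|b_1|+|b_2|$, and similarly for $b_U$. Using $mz\le1$, we have
\begin{equation}
|J|\le C\big[(\kappa+d)(|b|^2+U|b_U|^2)+|b||\delta b|+U|b_U||\delta b_U|\big].
\end{equation}
Since $m\to0$ as $U\to\infty$, it follows that $|\delta m|\le C\int_U^\infty|J|\,dU'$. By (\ref{level1}) and (\ref{level2}),
\begin{equation}
\int|\delta m|\,dU\le C\int U|J|\,dU\le C(\kappa+d),\qquad\int|\delta(zb^2)|\,dU\le C(\kappa+d).
\end{equation}
Equation (\ref{ell}) now yields
\begin{equation}
\kappa(V)\le C\int_V^0(\kappa+d)\,dV' .
\end{equation}
Together with (\ref{d}) and Gronwall's inequality, this forces $\kappa=d=0$. The two solutions thus have the same $b$, $W$ and $z$.

Finally, $dU/du=1$ at $u=0$. The advanced time of each solution is therefore given by the same relation $e^{-v}=z_U(0,V)$. Hence $f_1=f_2$, and Result 3 is proved.

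\section{Discussion and conclusion}\label{disc}

On a frozen background, the Faddeevian anomaly and the chiral constraint protect every incoming wave \cite{RAH}. We have shown that the protection survives the gravitational back-reaction for all waves with $L\le1/400$. These include waves of arbitrarily large energy and charge. No horizon forms, nothing is left in the throat, and the scattering map is one-to-one. No wall is inserted by hand. The effect comes from the mass term generated by the anomaly, without which every pulse would collapse \cite{CGHS}.

The protection is not unconditional. A mean power of $64e_0^2$ sustained for a time $1/\lambda$ always produces a black hole. So does a pulse of arbitrarily small energy, if its frequency is high enough. Equation (\ref{thr}) gives the dividing scale at all frequencies. Since the reduced action differs from that of a Dirac fermion only in the normalization of $e_0$, the same statements hold for the model of \cite{AS,FKT}.

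Our constants are not optimal, and we have not analysed the critical solutions seen numerically in \cite{FKT}. The results concern the classical equations of (\ref{action}). That action is $\sigma=e_0^2/\lambda^2$ times a functional without parameters, so these equations are the leading order in $1/\sigma$. Whether the full quantum theory is unitary, and whether Hawking radiation returns what is trapped above the threshold, remain open.

\end{document}
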